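\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\card{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\title{The tolerated Tverberg theorem with many parts in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $rt+O(rd\sqrt t\,\log^4(3dt))$ points in $\R^d$ always have a Tverberg partition into $r$ parts that survives the removal of any $t$ points. The implied constant is absolute. We also show that the factor $\sqrt t$ cannot be replaced by any power of $t$ below $t^{1/3}$. When $r\le\exp(t^{1/3})$, our bounds determine the tolerated Tverberg number up to a factor polylogarithmic in $d$. The upper bounds come from repeated use of radial isotropic position, and the lower bound from a configuration in a product of two simplices.
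\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A partition $A_1,\dots,A_r$ of a finite set $X\subset\R^d$ is a \emph{Tverberg partition} if the convex hulls of its parts have a common point. Tverberg \cite{Tve1966} showed that $(r-1)(d+1)+1$ is the least number of points that forces one to exist.

The partition has \emph{tolerance} $t$ if the sets $\conv(A_i\setminus Y)$ still share a point whenever $\card Y\le t$. The \emph{tolerated Tverberg number} $N(d,t,r)$ is the least $N$ such that every set of at least $N$ points in $\R^d$ has a partition into $r$ parts with tolerance $t$. Throughout, $t\ge1$, $r\ge2$, and logarithms are natural unless a base is shown.

Larman \cite{Lar1972} began the subject with the inequality $N(d,1,2)\le 2d+3$. García-Colín and Larman \cite{GL2015} extended it to every $t$, and Soberón and Strausz \cite{SS2012} to every $r$:
\begin{equation}\label{eq:SS}
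N(d,t,r)\le (t+1)(r-1)(d+1)+1.
\end{equation}
Mulzer and Stein \cite{MS2014} found better bounds for $d\le2$. García-Colín, Raggi and Roldán-Pensado \cite{GRR} then discovered that $N(d,t,r)=rt+o(t)$ for fixed $d$ and $r$, so that the dimension eventually drops out of the main term. Using random partitions, Soberón \cite{Sob2018} bounded the error term by $r^2\sqrt{td}+r^3d$, up to logarithmic factors. Recently Lopez and Soberón \cite{LS2026} showed that for fixed $d,r\ge 2$ it has order exactly $t^{1/2-1/(2d)}$. Topological versions are studied in \cite{Top2026}.

Much less is known when $d$ and $r$ are allowed to grow. The general lower bounds, which are Tverberg's number and Soberón's $r(\floor{d/2}+t+1)$ \cite{Sob2015}, have order $r(t+d)$. The upper bound \eqref{eq:SS} has order $rtd$. We show that neither order is correct. Our first result is a form of the theorem of \cite{GRR} in which no parameter is fixed.

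\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d$, $t$ and $r$,
$$N(d,t,r)\le rt+C\,rd\sqrt t\,\log^4(3dt).$$
\end{theorem}

For $t\ge d^2$, a bound of this shape can be obtained from Helly's theorem and the usual estimates for sampling halfspaces. That route requires about $d^2$ points in each part even without tolerance (compare \cite{HZ}). The substance of Theorem \ref{thm:main} is the range $t<d^2$. There it says that, up to logarithms, $k$ times Tverberg's number of points gives tolerance $k^2$, whereas \eqref{eq:SS} gives $k-1$.

Our second result shows that a power of $t$ is unavoidable in the term containing $rd$, and describes the role of $r$.

\begin{theorem}\label{thm:two}
There are absolute constants $c,C>0$ such that, for all $d\ge2$, $t$ and $r$,
$$c\left(t+\frac{d\min\{t^{1/3},\log r\}}{\log^2 d}\right)\le\frac{N(d,t,r)}{r}\le C\left(t+d\min\{t^{1/2},\log r\}\log^4 d\right).$$
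\end{theorem}

The two sides agree up to a factor $O(\log^6 d)$ if $r\le\exp(t^{1/3})$, and also if $t\ge d^2$. In the remaining range we do not determine the exponent of $t$. For instance, when $t=d$ and $r$ is large, the earlier bounds place $N(d,t,r)/r$ between $d$ and $d^2$, and ours place it between $d^{4/3}$ and $d^{3/2}$, up to logarithms.

The upper bounds rest on Forster's theorem on radial isotropic position \cite{For2002}, which has recently been applied to centerpoints and Tverberg partitions in \cite{FD2026}. The idea of moving a set to this position, discarding points of large margin and repeating comes from learning theory \cite{HKLM,DTK}. We combine it with Maurey's sampling method \cite{Pis1981}, in the spirit of the entropy estimates of \cite{BLM1989}, to obtain discarded sets whose description length is nearly proportional to their size.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:product} contains the construction for the lower bound, and Sections \ref{sec:capture} and \ref{sec:general} deal with arbitrary sets. Both theorems are deduced in Section \ref{sec:bounds}, which ends with an open problem.

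\section{Preliminaries}\label{sec:prelim}

We write $D=d+1$ and $[q]=\{1,\dots,q\}$. A set $Y$ \emph{destroys} the sets $A_1,\dots,A_r$ if $\bigcap_i\conv(A_i\setminus Y)=\emptyset$.

\begin{observation}\label{obs:closed}
Compact sets with empty intersection keep this property after a small perturbation. Hence the sequences of $n$ points that have no partition with tolerance $t$ form an open subset of $(\R^d)^n$. We may therefore assume general position in upper bounds, and allow repeated points in lower bounds.
\end{observation}

\subsection{Probabilistic estimates}

If $Z$ is binomial or hypergeometric with mean $\lambda$, then the Chernoff bounds (see \cite[Chapter 2]{JLR}) give, for $s\ge0$,
\begin{equation}\label{eq:chernoff}
\Pr(Z\le\lambda-s)\le e^{-s^2/(2\lambda)}\qquad\text{and}\qquad\Pr(Z\ge2\lambda)\le e^{-\lambda/3}.
\end{equation}
If $v_1,\dots,v_f$ are independent copies of a random unit vector $v$, then symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give
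\begin{equation}\label{eq:contraction}
\E\sup_{\norm\theta\le1}\Big|\frac1f\sum_{j=1}^f\card{\ip{\theta,v_j}}-\E\card{\ip{\theta,v}}\Big|\le\frac4f\,\E\Big\|\sum_{j=1}^f\varepsilon_jv_j\Big\|\le\frac4{\sqrt f},
\end{equation}
where the $\varepsilon_j$ are independent random signs.

\subsection{Radial isotropic position}

For a nonempty finite set $E\subset\R^d$, let $\mu_E$ be the uniform measure on $E$ of total mass $D$, so that $\mu_E(B)=D\card B/\card E$. Applied to the vectors $(x,1)\in\R^D$, Forster's theorem \cite{For2002} reads as follows.

\begin{theorem}[Forster]\label{thm:forster}
Let $E\subset\R^d$ be a finite set in general position with $\card E\ge D$. There is an invertible linear map $T$ of $\R^D$ such that the unit vectors $v_x=T(x,1)/\norm{T(x,1)}$ satisfy $\int v_xv_x^\top\,d\mu_E(x)=I$.
\end{theorem}

In this position every $\theta\in\R^D$ equals $\int\ip{\theta,v_x}v_x\,d\mu_E$, and so
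\begin{equation}\label{eq:norm}
\norm\theta\le\int\card{\ip{\theta,v_x}}\,d\mu_E.
\end{equation}
The next lemma keeps our estimates independent of $\card E$, and thus of $r$.

\begin{lemma}\label{lem:dictionary}
In the setting of Theorem \ref{thm:forster}, there is a set $W\subset\R^D$ of at most $512D^2$ vectors of norm at most $1$ such that $\theta/4\in\conv(W)$ whenever $\int\card{\ip{\theta,v_x}}\,d\mu_E=1$.
\end{lemma}

\begin{proof}
Let $f=256D^2$, and choose $v_1,\dots,v_f$ independently and uniformly among the $v_x$. The matrix $S=\frac Df\sum_jv_jv_j^\top$ has mean $I$, and the expected squared Frobenius norm of $S-I$ is at most $D^2/f$. Hence all eigenvalues of $S$ are at least $1/2$ with probability at least $63/64$. By \eqref{eq:contraction} and Markov's inequality, with probability at least $3/4$ we have
$$\frac Df\sum_j\card{\ip{\theta,v_j}}\le\int\card{\ip{\theta,v_x}}\,d\mu_E+1\qquad\text{for all }\norm\theta\le1.$$
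Fix a sample with both properties and let $W=\{\pm\frac12S^{-1}v_j:j\in[f]\}$. If $\theta$ is as in the statement, then $\norm\theta\le1$ by \eqref{eq:norm}. Thus in the identity
$$\frac\theta4=\sum_j\frac{D\ip{\theta,v_j}}{2f}\cdot\frac12S^{-1}v_j$$
the absolute values of the coefficients add up to at most $1$.
\end{proof}

\section{Tolerance of partitions}\label{sec:tolerance}

\subsection{Sets in a product of two simplices}\label{sec:product}

Each point of our construction lies in one block and carries a list of labels. By deleting points from a single part we can forbid a few labels for all the parts. The lists are long enough that, however the parts were formed, a few random labels exclude all the blocks.

\begin{prop}\label{prop:lower}
Let $q\ge2$ and $k\ge1$ be integers, and put $\ell=\ceil{3k\log_2(2q)}$ and $h=8k\ceil{\log(2q)}$. If $d\ge2q-2$, $r\ge q^\ell$ and $t\ge k\ell h$, then $N(d,t,r)>kqr/2$.
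\end{prop}

\begin{proof}
Let $e_1,\dots,e_q$ be the standard basis of $\R^q$. For each $a\in[q]$ and each $(s_1,\dots,s_\ell)\in[q]^\ell$, take $\floor{kr/q^\ell}$ copies of the point
$$\Big(e_a,\ \frac{e_{s_1}+\dots+e_{s_\ell}}{\ell}\Big)\in\R^q\times\R^q.$$
We say that it lies in \emph{block} $a$ and carries the \emph{labels} $s_1,\dots,s_\ell$. These points lie in an affine space of dimension $2q-2$. Each block has the same number $b$ of points, and $kr/2\le b\le kr$. By Observation \ref{obs:closed}, it is enough to destroy an arbitrary partition $A_1,\dots,A_r$ of them with at most $k\ell h$ points.

Say that $J\subset[q]$ \emph{excludes} block $a$ if there is a part all of whose points in block $a$ carry a label from $J$. A part with no points in the block qualifies. Draw $h$ labels independently and uniformly, and let $J$ be the set obtained. We claim that $J$ excludes a given block $a$ with probability at least $1-1/(2q)$.

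Order the points that each part has in block $a$. Let $\F_0$ be the family of parts with at most $2k$ such points, so that $\card{\F_0}\ge r/2$. As the labels are drawn we build families $\F_0\supset\F_1\supset\cdots$ with $\card{\F_j}\ge\frac r2(2q)^{-j}$. Suppose that $\F_j$ is the current family and $j<2k$. A label \emph{serves} a part in $\F_j$ if the part has at most $j$ points in block $a$, or if its $(j+1)$th point there carries this label. A label is \emph{popular} if it serves at least $\card{\F_j}/(2q)$ members of $\F_j$.

At least $q/2$ labels are popular. Suppose not. The unpopular labels together serve fewer than $\card{\F_j}/2$ members. Each of the other members has a $(j+1)$th point in block $a$, and this point carries only popular labels. So there are more than $\card{\F_j}/2$ such points. On the other hand, since $(2q)^k\ge4k$, their number is at most
$$2^{-\ell}b\le kr(2q)^{-3k}\le\frac r4(2q)^{-2k}\le\frac{\card{\F_j}}2,$$
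which is a contradiction.

If the next label drawn is popular, let $\F_{j+1}$ be the family of members it serves. Otherwise keep $\F_j$. Until we reach $\F_{2k}$, each draw advances the process with conditional probability at least $1/2$. Since $2k\le h/4$, Hoeffding's inequality shows that we reach $\F_{2k}$ with probability at least $1-e^{-h/8}\ge1-1/(2q)$. This family is nonempty, and any of its members shows that $J$ excludes block $a$. The claim follows.

We may therefore fix a set $J$ of at most $h$ labels that excludes every block. At most $qb\cdot\ell h/q\le kr\ell h$ points carry a label from $J$, so some part $A_i$ contains at most $k\ell h$ of them. Let $Y$ consist of these points of $A_i$.

Suppose that $(y,y')$ lies in all the sets $\conv(A_j\setminus Y)$. As it lies in $\conv(A_i\setminus Y)$, we have $y'_s=0$ for all $s\in J$. Choose $a$ with $y_a>0$, and a part which shows that $J$ excludes block $a$. A convex combination of this part equal to $(y,y')$ gives positive weight to a point of block $a$. That point carries some $s\in J$, and so $y'_s>0$. This contradiction shows that $Y$ destroys the partition.
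\end{proof}

\subsection{A point that is easy to capture}\label{sec:capture}

The following lemma is the core of the upper bounds. It provides a point $z$ that can be captured in a convex hull by meeting every set of a certain family. The family contains no very small sets, and only few sets of each size.

\begin{lemma}\label{lem:capture}
There is an absolute constant $K\ge1$ with the following property. Let $m\ge D$ and $L=\log(2m)$. For every finite set $E\subset\R^d$ in general position with $\card E\ge D$, there are a point $z(E)$ and a family $\B(E)$ of subsets of $E$ such that
\begin{enumerate}
\item[(i)] $\mu_E(B)\ge1/(KL)$ for all $B\in\B(E)$;
\item[(ii)] $\sum_{B\in\B(E)}\exp(-KL^4\mu_E(B))\le1/2$;
\item[(iii)] if $Q\subset E$, $\card Q\le m$ and $z(E)\notin\conv(Q)$, then $Q$ is disjoint from some $B\in\B(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu_E$, and take $T$, $v_x$ and $W$ from Theorem \ref{thm:forster} and Lemma \ref{lem:dictionary}. Let $z(E)$ be the average of the points $x\in E$ with weights proportional to $1/\norm{T(x,1)}$. Put
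$$\nu=\ceil{\log_2(4D)}+1,\qquad\alpha=\frac1{128\nu},\qquad M=512\ceil{\log(8m)}.$$
For $k\in\{1,2,4,\dots,2^{\nu-1}\}$ let $s_k=Mk/\alpha$, which is an integer. Let $\B_k$ consist of the sets of the form
\begin{equation}\label{eq:piece}
B=\Big\{x\in E:\ \prod_{j=1}^{s_k}\big(1+\alpha\ip{w_j,v_x}\big)\ge8m\Big\},\qquad w_1,\dots,w_{s_k}\in W,
\end{equation}
that satisfy $\mu(B)\ge k/(32\nu)$. Let $\B(E)=\bigcup_k\B_k$.

The quantities $\nu$, $M$ and $\log\card W$ are all $O(L)$. Hence (i) holds for large $K$, and $\card{\B_k}\le\card W^{s_k}\le\exp(O(kL^3))$. For large $K$, the contribution of $\B_k$ to the sum in (ii) is then at most
$$\card{\B_k}\exp\big(-KL^4k/(32\nu)\big)\le e^{-2k},$$
and (ii) follows.

Now let $Q$ be as in (iii). Choose a nonzero affine function $\varphi$ with $\varphi(z(E))=0$ and $\varphi\le0$ on $Q$. The function $g(x)=\varphi(x)/\norm{T(x,1)}$ on $E$ has the form $\ip{\theta,v_x}$. It is not identically zero, and $\int g\,d\mu=0$ by the choice of $z(E)$. Rescale $\varphi$ so that $\int\card g\,d\mu=1$. Then the positive part $g_+$ has integral $1/2$, and $\card g\le1$ by \eqref{eq:norm}. Therefore
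$$g_+\le\frac1{4D}+\sum_k\frac2k\,\mathbf 1_{\{g\ge1/k\}},$$
where $k$ runs over the $\nu$ values above. Integrating, we find a $k$ with $\mu\{g\ge1/k\}\ge k/(8\nu)$.

By Lemma \ref{lem:dictionary} there is a random vector $w\in W$ with mean $\theta/4$. Let $\xi_x=\ip{w,v_x}$. Then $\card{\xi_x}\le1$, $\E\xi_x=g(x)/4$, and
$$\int\E\xi_x^2\,d\mu=\E\norm w^2\le1.$$
By Markov's inequality, the set
$$G=\{x\in E:\ g(x)\ge1/k,\ \E\xi_x^2\le16\nu/k\}$$
has $\mu(G)\ge k/(16\nu)$. Let $\eta_x=\log(1+\alpha\xi_x)$. For $\card y\le1/2$ we have $\log(1+y)\ge y-y^2$ and $\card{\log(1+y)}\le2\card y$. So every $x\in G$ satisfies
$$\E\eta_x\ge\frac\alpha{4k}-\frac{16\nu\alpha^2}k=\frac\alpha{8k}\qquad\text{and}\qquad\E\eta_x^2\le\frac{64\nu\alpha^2}k=\frac\alpha{2k}.$$

Define $B$ by \eqref{eq:piece}, using independent copies $w_1,\dots,w_{s_k}$ of $w$. For $x\in G$, the logarithm of the product has mean at least $M/8$ and variance at most $M/2$. Since $\log(8m)\le M/16$, Chebyshev's inequality gives $\Pr(x\notin B)\le128/M\le1/4$. Hence $\mu(B)\ge\mu(G)/2\ge k/(32\nu)$ with probability at least $1/2$.

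For $x\in Q$, the product is positive and has mean $(1+\alpha g(x)/4)^{s_k}\le1$. Hence $\Pr(x\in B)\le1/(8m)$, and $B\cap Q=\emptyset$ with probability at least $7/8$. Some outcome has both properties, and it gives a member of $\B_k$ disjoint from $Q$.
\end{proof}

\subsection{Arbitrary sets}\label{sec:general}

Fix $m\ge D$, let $L=\log(2m)$, and let $X\subset\R^d$ be a set of $n\ge m$ points in general position. For every $E\subset X$ with $\card E\ge D$, fix $z(E)$ and $\B(E)$ as in Lemma \ref{lem:capture}.

A \emph{chain} is a sequence $(B_1,\dots,B_s)$, with $s\ge1$, such that for every $j\le s$ the set $E_j=X\setminus(B_1\cup\dots\cup B_{j-1})$ has at least $D$ points and $B_j\in\B(E_j)$. The sets of a chain are nonempty and pairwise disjoint. Its \emph{density} and its \emph{weight} are
$$\beta=\sum_{j=1}^s\beta_j,\quad\text{where }\beta_j=\frac{\card{B_j}}n,\qquad\text{and}\qquad\omega=\sum_{j=1}^s\frac{D\card{B_j}}{\card{E_j}}.$$
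By Lemma \ref{lem:capture}(ii) and induction, the sum of $\exp(-KL^4\omega)$ over the chains of length $s$ is at most $2^{-s}$. Together with Lemma \ref{lem:capture}(i), this gives
\begin{equation}\label{eq:count}
s\le KL\omega\quad\text{for every chain},\qquad\sum_{\text{chains}}\exp(-KL^4\omega)\le1.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $A_1,\dots,A_r\subset X$ have at most $m$ points each, and suppose that $Y$ destroys them. For every $0<\delta\le1-D/n$ there are a chain $(B_1,\dots,B_s)$ and indices $i_1,\dots,i_s\in[r]$ such that
$$\beta-\beta_s<\delta\le\beta\qquad\text{and}\qquad\card Y\ge\sum_{j=1}^s\card{A_{i_j}\cap B_j}.$$
The weight of this chain satisfies $\omega\le\frac{D\beta}{1-\delta}$ and $\omega\le D\log\frac1{1-\delta}+D$.
\end{lemma}

\begin{proof}
Suppose that $B_1,\dots,B_{j-1}$ have been chosen and contain fewer than $\delta n$ points in total. Then $\card{E_j}>(1-\delta)n\ge D$. Since $Y$ destroys the sets $A_i$, there is an index $i_j$ with $z(E_j)\notin\conv(A_{i_j}\setminus Y)$. Lemma \ref{lem:capture}(iii), applied to $Q=(A_{i_j}\setminus Y)\cap E_j$, gives $B_j\in\B(E_j)$ with $A_{i_j}\cap B_j\subset Y$. Stop as soon as the density reaches $\delta$.

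The bound on $\card Y$ holds because the $B_j$ are disjoint. The first bound on $\omega$ follows from $\card{E_j}>(1-\delta)n$. For the second, use $\card{B_j}/\card{E_j}\le\log(\card{E_j}/\card{E_{j+1}})$ for $j<s$, and $\card{B_s}\le\card{E_s}$.
\end{proof}

Call an $m$-element set $A\subset X$ \emph{good} if every chain $(B_1,\dots,B_s)$ satisfies
\begin{equation}\label{eq:good}
\card{A\cap B_s}\ge\beta_sm-\sqrt{6KL^4\omega\beta_sm}.
\end{equation}
This condition concerns one part at a time, which is why the number of parts will play no role.

\begin{lemma}\label{lem:good}
If $n=r(m+1)$, then $X$ contains $r$ pairwise disjoint good sets.
\end{lemma}

\begin{proof}
By \eqref{eq:chernoff}, a uniformly random $m$-element set violates \eqref{eq:good} for a given chain with probability at most $\exp(-3KL^4\omega)$. By \eqref{eq:count}, every chain has $KL^4\omega\ge L^3\ge L$, and the set fails to be good with probability at most $e^{-2L}\le1/(3m)$.

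Choose at random $r+\floor{r/m}\le2r$ pairwise disjoint $m$-element subsets of $X$. The expected number of them that are not good is less than $r/m$. For some choice this number is at most $\floor{r/m}$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\Delta=100KDL^4$. If $m>t+4\Delta\sqrt t$, then $N(d,t,r)\le r(m+1)$.
\end{prop}

\begin{proof}
Let $n=r(m+1)$ and take disjoint good sets $A_1,\dots,A_r\subset X$. The remaining points can be added to any part, so it is enough to show that no set $Y$ with $\card Y\le t$ destroys $A_1,\dots,A_r$.

Suppose that $Y$ does, and take a chain from Lemma \ref{lem:chain} for a value of $\delta$ chosen below. Each initial segment of this chain is a chain of weight at most $\omega$. Adding \eqref{eq:good} over these segments, and using the Cauchy--Schwarz inequality and \eqref{eq:count}, we get
\begin{equation}\label{eq:hits}
t\ge\beta m-\sqrt{6KL^4\omega s\beta m}\ge\beta m-3KL^3\omega\sqrt{\beta m}.
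\end{equation}

Assume first that $m\ge4\Delta^2$, and take $\delta=1-D/m$. Then $\omega\le2DL$, and \eqref{eq:hits} gives
$$t\ge m-D-6KDL^4\sqrt m\ge m-\Delta\sqrt m\ge m/2.$$
Hence $m-t\le\Delta\sqrt m\le\Delta\sqrt{2t}$, contrary to the hypothesis.

Assume now that $m<4\Delta^2$, and take $\delta=m/(8\Delta^2)<1/2$. This is allowed since $n\ge m>\Delta\ge2D$. Then $\omega\le2D\beta$. If $\beta_s\ge\delta$, then $\beta\le2\beta_s$, and \eqref{eq:good} for the last set alone gives
$$t\ge\beta_sm\Big(1-\sqrt{24KDL^4/m}\Big)\ge\frac{\delta m}2.$$
If $\beta_s<\delta$, then $\beta<2\delta$, so $\sqrt{\beta/m}\le1/(2\Delta)$, and \eqref{eq:hits} gives
$$t\ge\beta m\Big(1-6KDL^3\sqrt{\beta/m}\Big)\ge\frac{\delta m}2.$$
In both cases $t\ge m^2/(16\Delta^2)$. Thus $m\le4\Delta\sqrt t$, again contrary to the hypothesis.
\end{proof}

When $r$ is not too large, it is better to treat all the parts together.

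\begin{prop}\label{prop:random}
Let $m=2p$, where $p$ is an integer with $p>4t$ and $p\ge64KD(L^4+L\log r)$. Then $N(d,t,r)\le rp$.
\end{prop}

\begin{proof}
Let $n=rp$, and assign each point of $X$ independently to a uniformly random part. By \eqref{eq:chernoff}, some part has more than $m$ points with probability at most $re^{-p/3}<1/2$.

Consider the chains with $\beta\ge1/2$ and $\omega\le2D$, each together with a sequence of indices $i_1,\dots,i_s\in[r]$. By \eqref{eq:count}, there are at most $\exp(2KDL^4)\,r^{2KDL}\le e^{p/32}$ such pairs. For each pair, $\sum_j\card{A_{i_j}\cap B_j}$ is binomial with mean at least $p/2$, so it is smaller than $p/4$ with probability at most $e^{-p/16}$.

Since $e^{-p/32}<1/2$, there is a partition whose parts have at most $m$ points and for which all these sums are at least $p/4$. By Lemma \ref{lem:chain} with $\delta=1/2$, every set that destroys it has at least $p/4>t$ points.
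\end{proof}

\section{Estimates for the tolerated Tverberg number}\label{sec:bounds}

It remains to choose the parameters. Put $L_0=\log(3dt)\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=t+\ceil{C_0d\sqrt t\,L_0^4}$ with $C_0\ge3$. Then $2m\le C_0(3dt)^6$, and so $L\le7L_0\log C_0$. If $C_0$ is a large enough absolute constant, then
$$4\Delta\sqrt t\le800K(7\log C_0)^4\,d\sqrt t\,L_0^4<m-t.$$
Proposition \ref{prop:upper} gives $N(d,t,r)\le r(m+1)\le rt+3C_0\,rd\sqrt t\,L_0^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We start with the upper bound. If $t\ge d^4$, then $d\sqrt t\,L_0^4=O(t)$ and Theorem \ref{thm:main} suffices. Otherwise $L_0=O(\log d)$, and Theorem \ref{thm:main} covers the case $\log r\ge\sqrt t$. If $\log r<\sqrt t$, let $p=4t+\ceil{C_0dL_0^4\log r}$. As before, $L=\log(4p)=O(L_0\log C_0)$. So Proposition \ref{prop:random} applies when $C_0$ is a large absolute constant, and it gives the stated bound.

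For the lower bound, we have $N(d,t,r)\ge r(t+1)$ because each part needs more than $t$ points. It is therefore enough to obtain the second term. Let $q=\floor{d/2}+1$ and
$$k=\floor*{\frac{c_0\min\{t^{1/3},\log r\}}{\log^2d}},$$
where $c_0>0$ is a small absolute constant. If $k=0$, the inequality $N(d,t,r)\ge(r-1)(d+1)+1$ suffices. If $k\ge1$, the numbers $\ell$ and $h$ of Proposition \ref{prop:lower} are $O(k\log d)$. For small $c_0$ we thus have $\ell\log q\le\log r$ and $k\ell h\le t$. The proposition gives $N(d,t,r)>kqr/2\ge kdr/4$, as required.
\end{proof}

The proof of Theorem \ref{thm:main} uses a condition on single parts which most $m$-element sets satisfy. The next observation shows that such conditions cannot lower the exponent $1/2$.

\begin{observation}\label{obs:typical}
Let $q\ge2$ and $m=kq$. Let $\mathcal P$ contain at least half of all the $m$-term sequences of points $(e_a,e_s)$ with $a,s\in[q]$. A partition in which every member of $\mathcal P$ occurs as a part can be destroyed with $O(k^2\log q)$ points.

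Indeed, fix a block $a$ and a random list of $4k$ labels. Generate a uniformly random $m$-term sequence, reading the labels of its first $4k$ terms in block $a$ from the list. With probability at least $1/4$, the sequence lies in $\mathcal P$ and has at most $4k$ terms in block $a$. So the list excludes block $a$ with probability at least $1/4$. Taking $\ceil{4\log(2q)}$ independent lists, we find a set $J$ of $O(k\log q)$ labels that excludes every block. By Markov's inequality, some member of $\mathcal P$ has at most $2k\card J$ terms with a label in $J$. Deleting them destroys the partition, as in Proposition \ref{prop:lower}.
\end{observation}

This suggests that a smaller exponent would require parts chosen in coordination with one another. Proposition \ref{prop:lower} shows that no coordination can take it below $1/3$.

\begin{problem}
Find the infimum $\gamma$ of the exponents $a$ for which $N(d,t,r)$ is at most $r(t+dt^{a})$ times a factor polylogarithmic in $d$, for all $d\ge2$, $t$ and $r$. By Theorem \ref{thm:two}, $1/3\le\gamma\le1/2$.
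\end{problem}

\end{document}
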